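\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\bF}{\mathbb F}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title[Galois scaffolding without error terms]{Near one-dimensional extensions are one-dimensional: a short proof of Elder's scaffolding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11S15}
\keywords{Ramification, Galois scaffolding, Moore determinant}

\begin{abstract}
Elder proved a valuation formula that gives a Galois scaffolding for
every near one-dimensional elementary abelian extension of a local
function field. We give a short proof of this formula. The main new
point is that the error terms allowed in such an extension can be
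removed by a change of generators. Newton's interpolation formula then
identifies the operators of the scaffolding with finite differences.
\end{abstract}

\maketitle

\section{Introduction}

By the Normal Basis Theorem, a finite Galois extension $L/K$ with
group $G$ is a free $K[G]$-module of rank one. When $L/K$ is a fully
ramified extension of local fields, can the valuation $v_L$ be read
off from this description? A {\em Galois scaffolding}, in the sense of
Elder \cite{elder}, is a positive answer. It consists of an integer
$c$ and a $K$-basis $\{\Theta_i\}$ of $K[G]$ such that, whenever
$v_L(\rho)=c$, the integers $v_L(\Theta_i\rho)$ represent every class
modulo $[L:K]$. Elder constructed one for the {\em near
one-dimensional} elementary abelian extensions in characteristic $p$.
His result, Theorem \ref{main} below, was used in \cite{be14} to decide
when their valuation rings are free over the associated order. Our
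purpose is to give a simpler proof of it.

\medskip
\noindent{\bf Prototype: Cyclic extensions of degree $p$.}
Let $L=K(x)$, where $x^p-x\in K$ has valuation $-b<0$ prime to $p$,
and let $\sigma x=x+1$. The elements of $L$ are the polynomials in $x$
of degree less than $p$, and $\sigma-1$ is the finite difference
operator. If $v_L(\rho)\equiv b\bmod p$, then the term in $x^{p-1}$
dominates $\rho$, and each of the first $p-1$ differences raises the
valuation by exactly $b$. We will run this argument in several
variables.

\medskip
The earlier proofs have two parts. The first produces generators $X_j$
of known valuation, and its difficulty lies in the error terms of the
defining equations. Elder \cite[\S4]{elder} carries these through a
doubly indexed elimination, and Byott and Elder \cite[\S3]{be18}
extend his result to characteristic $0$. Elder and Keating instead
write the generators as determinants of Moore type and estimate their
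Frobenius iterates. They do so for a single ramification break in
\cite[\S3.1]{ek19}, and for distinct breaks without error terms in
\cite[\S5]{ek23}; see \cite{ek22} for cyclic groups. The second part
computes the action of the scaffolding on products of binomial
coefficients in the $X_j$, by the identities of Pascal and Vandermonde
\cite[\S3]{elder}, \cite[Proposition 2.13]{be18}. Its degree $p$ case
goes back to de Smit and Thomas \cite{dst}.

We remove the error terms before starting. One application of Cramer's
rule shows that {\em every near one-dimensional extension is
one-dimensional} (Lemma \ref{noerror}), a fact that we have not found
in the literature. No error estimate is needed after that. In the
second part, Newton's formula turns truncated exponentiation into
translation, and the recursion that defines the scaffolding becomes a
cancellation of translations. Neither the Hasse--Arf Theorem nor the
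Herbrand function is used.

The generators $X_j$ are Elder's, and Lemmas \ref{pivots} and
\ref{chain} are the error-free forms of \cite[Lemmas 4.1, 4.2]{elder}.
Lemma \ref{shift} is an operator form of \cite[Proposition 2.13]{be18},
and the analogy between scaffolds and differentiation is explained in
\cite{bce,be18}. We prove all three lemmas here. The only results we
quote are Moore's determinant formula and the first properties of
ramification numbers.

\subsection{Notation}
Let $K=\bF((t))$, with $\bF$ a perfect field of characteristic $p$.
Extend $v_K$ to an algebraic closure, and write $v_L$ for the
normalized valuation of a finite extension $L$. Put $\phi(x)=x^p$ and
$\wp(x)=x^p-x$. For $c\in K$ and $U$ in a $K$-algebra, {\em truncated
exponentiation} is
$$U^{[c]}=\sum_{k=0}^{p-1}\binom{c}{k}(U-1)^k.$$

The lower break numbers of a fully ramified Galois $p$-extension $L/K$
are the integers $i(\sigma)=v_L(\sigma\pi/\pi-1)$ for $\sigma\neq1$.
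They are positive and do not depend on the prime element $\pi$
\cite[IV \S\S1--2]{serre}. Moreover
\begin{equation}\label{break}
i(\sigma)=v_L((\sigma-1)y)-v_L(y)\quad\text{whenever }p\nmid v_L(y).
\end{equation}
Indeed, we may take $\pi=t^ry^s$ with $p\nmid s$, and the $1$-unit
$\sigma y/y$ has the same level as its $s$th power $\sigma\pi/\pi$.

\subsection{One-dimensional elementary abelian extensions}
Let $\beta\in K$ have valuation $-b<0$ with $p\nmid b$. Let
$\Omega_0=1,\Omega_1,\ldots,\Omega_n\in K^\times$ satisfy
$0=v_K(\Omega_0)\geq\cdots\geq v_K(\Omega_n)$, and suppose that those
of any one valuation have $\bF_p$-linearly independent leading
coefficients. Thus
\begin{equation}\label{indep}
v_K(e_0\Omega_0+\cdots+e_k\Omega_k)=v_K(\Omega_k)
\quad\text{for }e_j\in\bF_p,\ e_k\neq0.
\end{equation}
The extension $L=K(x_0,\ldots,x_n)$ is {\em near one-dimensional} if
$$\wp(x_j)=\phi^n(\Omega_j)\beta+\epsilon_j\qquad(0\leq j\leq n),$$
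where the error terms $\epsilon_j\in K$ satisfy
\begin{equation}\label{bound}
v_K(\epsilon_j)>v_K(\phi^n(\Omega_j))-\frac{b}{p^n}+W,
\qquad W=-(p-1)\sum_{k=0}^{n-1}p^kv_K(\Omega_k).
\end{equation}
This is the bound \cite[(6)]{elder}; as in \cite{be14}, we allow
$\epsilon_0\neq0$. The extension is {\em one-dimensional} if the
generators can be chosen with every $\epsilon_j=0$. Put
$$m_i=v_K(\Omega_{i-1})-v_K(\Omega_i)\geq0,\qquad
b_{(j)}=b+p^n\sum_{i=1}^jp^im_i.$$

\subsection{Galois scaffolding}
We will see in \S4 that $L/K$ is fully ramified of degree $p^{n+1}$,
so that there are $\sigma_i\in G=\Gal(L/K)$ with $\sigma_ix_i=x_i+1$
and $\sigma_ix_j=x_j$ for $j\neq i$. Define
$$\Omega_j^{(0)}=\Omega_j,\qquad
\Omega_j^{(i)}=\wp(\Omega_j^{(i-1)})/\wp(\Omega_i^{(i-1)})
\quad(1\leq i\leq j\leq n).$$
The denominators are nonzero by Lemma \ref{pivots}. Let
$M=[M_{i,j}]_{0\leq i,j\leq n}$ be the unipotent upper triangular
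matrix with $M_{i,j}=\phi^{n-i-1}(\Omega_j^{(i)})$ for $i<j$, and let
$[\Delta_{i,j}]=M^{-1}$. For $i=n,n-1,\ldots,0$, define
\begin{equation}\label{theta}
\Theta_{(n-i)}=\sigma_i\prod_{j=i+1}^n\Theta_{(n-j)}^{[-\Delta_{i,j}]}\in K[G].
\end{equation}
These are the elements of \cite[(3)]{elder}. The following theorem is
proved in \S\S2--4.

\begin{theorem}[{Elder \cite[Theorem 1.1]{elder}}]\label{main}
Let $L/K$ be near one-dimensional, with largest lower break number
$b_{\max}$. Choose $\alpha_j\in K$ with
$v_K(\alpha_j)=p^{n-j-1}\sum_{i=j+1}^np^im_i$. If $\rho\in L$ has
$v_L(\rho)\equiv b_{\max}\bmod p^{n+1}$, and $0\leq a_s\leq p-1$, then
$$v_L\left(\prod_{s=0}^n\alpha_{n-s}^{a_s}(\Theta_{(s)}-1)^{a_s}\rho\right)
=v_L(\rho)+\sum_{s=0}^na_sp^sb_{\max}.$$
\end{theorem}

The proof shows that $b_{\max}=b_{(n)}$, which is prime to $p$. So
these $p^{n+1}$ valuations are distinct modulo $p^{n+1}$, and the
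elements that bear them form a $K$-basis of $L$.

\begin{corollary}
$L/K$ has a Galois scaffolding, and each $\rho$ as above generates a
normal basis.
\end{corollary}

\section{Cyclic extensions of degree $p$}

We need two facts about the prototype, and both are facts about
polynomials. Let $P\subset K[Z]$ be the space of polynomials of degree
less than $p$. For $c\in K$, let $\tau_c$ be the translation
$f(Z)\mapsto f(Z+c)$ of $P$. Part (a) below is Newton's interpolation
formula.

\begin{lemma}\label{newton}
{\rm (a)} $\tau_1^{[c]}=\tau_c$ for every $c\in K$.

{\rm (b)} For $0\leq d,k<p$, the polynomial
$(\tau_1-1)^dZ^k\in\bF_p[Z]$ has degree $k-d$ if $d\leq k$, and is
zero otherwise.
\end{lemma}
\begin{proof}
Applied to any $f\in P$, both sides of (a) are polynomials in $c$ of
degree less than $p$. They agree at $c=0,1,\ldots,p-1$ by the binomial
theorem, so they are equal. For (b), note that $\tau_1-1$ kills
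constants, and that $(Z+1)^k-Z^k$ has leading term $kZ^{k-1}$ when
$0<k<p$.
\end{proof}

\section{Galois scaffolding}

In this section $L/K$ is any fully ramified Galois extension of degree
$p^{n+1}$ with coordinates of the following kind. We construct such
coordinates in \S4.

\begin{assumption}\label{coords}
There are $X_0,\ldots,X_n\in L$, $\sigma_0,\ldots,\sigma_n\in G$ and a
unipotent upper triangular matrix $[\Delta_{i,j}]$ over $K$ such that
$$\sigma_iX_j=X_j+\Delta_{i,j},\qquad v_L(X_j)=-p^{n-j}b_{(j)},$$
where the $b_{(j)}$ are positive integers, prime to $p$ and congruent
to one another modulo $p^{n+1}$.
\end{assumption}

For $k\in\{0,\ldots,p-1\}^{n+1}$, write $X^k=\prod_jX_j^{k_j}$. The
valuations
\begin{equation}\label{monomial}
v_L(X^k)\equiv-b_{(n)}\sum_{j=0}^nk_jp^{n-j}\bmod p^{n+1}
\end{equation}
are distinct modulo $p^{n+1}$, so the $X^k$ form a $K$-basis of $L$.
This identifies the vector space $L$ with $P^{\otimes(n+1)}$. Let
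$\tau_{j,c}$ be the $K$-linear map of $L$ that acts by $\tau_c$ on the
$j$th factor. It replaces $X_j$ by $X_j+c$ in each basis monomial.
These maps commute, and $\tau_{j,c}\tau_{j,-c}=1$. Define
$\Theta_{(s)}$ by \eqref{theta}.

\begin{lemma}\label{shift}
$\Theta_{(n-i)}$ acts on $L$ as $\tau_{i,1}$.
\end{lemma}
\begin{proof}
Since $\sigma_iX^k=\prod_j(X_j+\Delta_{i,j})^{k_j}$, the automorphism
$\sigma_i$ acts as $\tau_{i,1}\prod_{j>i}\tau_{j,\Delta_{i,j}}$. By
descending induction on $i$ and Lemma \ref{newton}(a), the factor
$\Theta_{(n-j)}^{[-\Delta_{i,j}]}$ in \eqref{theta} acts as
$\tau_{j,-\Delta_{i,j}}$. Everything cancels except $\tau_{i,1}$.
\end{proof}

\begin{proposition}\label{scaffold}
Under Assumption \ref{coords}, if
$v_L(\rho)\equiv b_{(n)}\bmod p^{n+1}$ and $0\leq d_j\leq p-1$, then
$$v_L\left(\prod_{j=0}^n(\Theta_{(n-j)}-1)^{d_j}\rho\right)
=v_L(\rho)+\sum_{j=0}^nd_jp^{n-j}b_{(j)}.$$
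\end{proposition}
\begin{proof}
By Lemma \ref{shift}, the operator is
$\nabla=\prod_j(\tau_{j,1}-1)^{d_j}$. Since $v_L(X_j)<0$, a nonzero
polynomial in $X_j$ over $\bF_p$ has the valuation of its leading
term. So by Lemma \ref{newton}(b), $\nabla$ either kills $X^k$ or
raises its valuation by exactly $\sum_jd_jp^{n-j}b_{(j)}$, and it does
not kill the top monomial $(X_0\cdots X_n)^{p-1}$.

Expand $\rho$ in the basis $X^k$. The nonzero terms have distinct
valuations, the least of which is $v_L(\rho)$. By \eqref{monomial} and
the hypothesis on $\rho$, this least valuation belongs to the top
monomial. Its term therefore still dominates after we apply $\nabla$.
\end{proof}

\section{Near one-dimensional elementary abelian extensions}

Return to the notation of \S\S1.2--1.3. We first dispose of the error
terms, and then verify Assumption \ref{coords}.

\begin{lemma}\label{noerror}
There are $x_j'\in x_j+K$ and $\beta'\in K$ with $v_K(\beta')=-b$ such
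that $\wp(x_j')=\phi^n(\Omega_j)\beta'$ for $0\leq j\leq n$. In
particular, every near one-dimensional extension is one-dimensional.
\end{lemma}
\begin{proof}
Moore's formula \cite[\S1.3]{goss} states that
$$D:=\det\bigl[\Omega_j^{p^i}\bigr]_{0\leq i,j\leq n}
=\prod_{k=0}^n\ \prod_{e_0,\ldots,e_{k-1}\in\bF_p}
(e_0\Omega_0+\cdots+e_{k-1}\Omega_{k-1}+\Omega_k).$$
By \eqref{indep}, $v_K(D)=\sum_kp^kv_K(\Omega_k)$. So $D\neq0$, and
there are $\gamma_i\in K$ with
$$\epsilon_j=\sum_{i=0}^n\gamma_i\Omega_j^{p^i}\qquad(0\leq j\leq n).$$

By Cramer's rule, $D\gamma_i$ is a sum of terms
$\pm\epsilon_j\prod_{k\neq j}\Omega_k^{p^{r_k}}$, with distinct
$r_k\in\{0,\ldots,n\}$. Replace $\epsilon_j$ in such a term by
$\Omega_j^{p^n}$. The result is a monomial in
$\Omega_0,\ldots,\Omega_n$ whose exponents, listed in increasing
order, are at most $p,p^2,\ldots,p^n,p^n$. Since
$0=v_K(\Omega_0)\geq\cdots\geq v_K(\Omega_n)$, its valuation is at
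least
$$\sum_{k=0}^{n-1}p^{k+1}v_K(\Omega_k)+p^nv_K(\Omega_n)=v_K(D)-W.$$
By \eqref{bound}, the original term has valuation greater than
$v_K(D)-b/p^n$. Hence $v_K(\gamma_i)>-b/p^n$, and
$\beta'=\beta+\sum_i\gamma_i^{p^{n-i}}$ has valuation $-b$.

Finally, $z\equiv z^p\bmod\wp(K)$ for $z\in K$. Raising
$\gamma_i\Omega_j^{p^i}$ to the power $p^{n-i}$ therefore gives
$\wp(x_j)\equiv\Omega_j^{p^n}\beta'\bmod\wp(K)$, as required.
\end{proof}

Replacing $x_j,\beta$ by $x_j',\beta'$ does not change $L$, $b$, the
$\Omega_j$ or the values $(\sigma-1)x_j$, so it changes nothing in
Theorem \ref{main}. {\em From now on, every $\epsilon_j$ is zero.}

\begin{lemma}\label{pivots}
$v_K(\wp(\Omega_i^{(i-1)}))=-p^im_i$ for $1\leq i\leq n$.
\end{lemma}
\begin{proof}
We show by induction on $i$ that, for $i\leq k\leq n$ and
$e_j\in\bF_p$ with $e_k\neq0$,
$$v_K\Bigl(\sum_{j=i}^ke_j\Omega_j^{(i)}\Bigr)
=p^i\bigl(v_K(\Omega_k)-v_K(\Omega_i)\bigr).$$
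The case $i=0$ is \eqref{indep}. For $i\geq1$, put
$\omega=\sum_{j=i}^ke_j\Omega_j^{(i-1)}$. Because
$\Omega_{i-1}^{(i-1)}=1$, the case $i-1$ applies to every factor of
$\wp(\omega)=\prod_{e\in\bF_p}(\omega+e)$, and gives
$v_K(\wp(\omega))=p^i(v_K(\Omega_k)-v_K(\Omega_{i-1}))$. Taking
$\omega=\Omega_i^{(i-1)}$ gives the assertion of the lemma. Dividing
$\wp(\omega)$ by $\wp(\Omega_i^{(i-1)})$ gives the case $i$, as $\wp$
is $\bF_p$-linear.
\end{proof}

Put $c_i=\phi^{n-i}(\wp(\Omega_i^{(i-1)}))$, so that
$v_K(c_i)=-p^nm_i\leq0$. Define $X_0,\ldots,X_n\in L$ by
$$x_j=\sum_{i=0}^jM_{i,j}X_i,\quad\text{that is,}\quad
X_j=\sum_{i=0}^j\Delta_{i,j}x_i.$$

\begin{lemma}\label{chain}
$\wp(X_0)=\beta$, and $\wp(X_i)=-c_iX_{i-1}$ for $1\leq i\leq n$.
\end{lemma}
\begin{proof}
The first equation holds because $X_0=x_0$. Applying $\phi^{n-i}$ to
the definition of $\Omega_j^{(i)}$ gives
$\wp(M_{i-1,j})=c_iM_{i,j}^p$ for $1\leq i\leq j$. Also
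$\wp(M_{j,j})=0$. The rule $\wp(aX)=a^p\wp(X)+\wp(a)X$ now yields
$$\wp(x_j)=M_{0,j}^p\beta+\sum_{i=1}^jM_{i,j}^p\bigl(\wp(X_i)+c_iX_{i-1}\bigr).$$
But $\wp(x_j)=\phi^n(\Omega_j)\beta=M_{0,j}^p\beta$, so the sum
vanishes for every $j$. Since $M_{j,j}=1$, each bracket vanishes in
turn.
\end{proof}

\begin{proposition}\label{verify}
$L/K$ is fully ramified of degree $p^{n+1}$, it satisfies Assumption
\ref{coords} with the $\sigma_i$, $\Delta_{i,j}$ and $b_{(j)}$ of
\S1, and $b_{\max}=b_{(n)}$.
\end{proposition}
\begin{proof}
If $v_K(\wp(y))<0$, then $v_K(y)=v_K(\wp(y))/p$. Since $b_{(0)}=b$ and
$b_{(j)}/p^j=p^nm_j+b_{(j-1)}/p^j$, Lemma \ref{chain} gives by
induction
$$v_K(X_j)=-b_{(j)}/p^{j+1}.$$
Every $b_{(j)}$ is congruent to $b$ modulo $p^{n+1}$, so $v_K(X_n)$
has exact denominator $p^{n+1}$. On the other hand, $L/K$ is Galois
and $\sigma\mapsto((\sigma-1)x_j)_j$ embeds $G$ in $\bF_p^{n+1}$. So
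this map is bijective, $L/K$ is fully ramified of degree $p^{n+1}$,
and the $\sigma_i$ exist. The definition of $X_j$ gives
$\sigma_iX_j=X_j+\Delta_{i,j}$, and Assumption \ref{coords} holds.

Let $\sigma\neq1$ and $\delta_j=(\sigma-1)X_j$. By Lemma \ref{chain},
$\wp(\delta_0)=0$ and $\wp(\delta_j)=-c_j\delta_{j-1}$. The first
nonzero $\delta_j$ therefore lies in $\bF_p^\times$. Since
$v_K(c_j)\leq0$, the inequality $v_K(\delta_{j-1})\leq0$ forces
$v_K(\delta_j)\leq0$. Thus $v_K(\delta_n)\leq0$, with equality for
$\sigma=\sigma_n$. By \eqref{break},
$i(\sigma)=v_L(\delta_n)+b_{(n)}$, and so $b_{\max}=b_{(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{verify}, we may apply Proposition \ref{scaffold}
with $d_j=a_{n-j}$. Since $v_L(\alpha_j)=p^{n-j}(b_{(n)}-b_{(j)})$,
multiplying by $\prod_j\alpha_j^{d_j}$ turns the increase in valuation
into $\sum_jd_jp^{n-j}b_{(n)}=\sum_sa_sp^sb_{\max}$.
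\end{proof}

\section{Examples of one-dimensional elementary abelian extensions}

The case $n=1$, $\epsilon_0=0$ shows where the bound \eqref{bound}
comes from. Here $\gamma_1=-\gamma_0=\epsilon_1/\wp(\Omega_1)$, and
Lemma \ref{noerror} replaces $\beta$ by $\beta-\wp(\gamma_1)$. The
bound says precisely that $v_K(\wp(\gamma_1))>v_K(\beta)$. After the
replacement, the coordinates are $X_0=x_0$ and $X_1=x_1-\Omega_1x_0$,
and their unit translations are $\sigma_0\sigma_1^{[\Omega_1]}$ and
$\sigma_1$.

For $\bF$ finite or $\bF=\overline{\bF}_p$, Elder shows that fully
ramified biquadratic extensions (with $p=2$) and noncyclic, fully and
weakly ramified $p$-extensions are near one-dimensional
\cite[Lemmas 5.1, 5.3]{elder}. By Lemma \ref{noerror}, both families
are one-dimensional.

\end{document}
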